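\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\dotimes}{\otimes^{\mathrm{L}}}
\newcommand{\git}{/\!\!/}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Ad}{Ad}
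\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Kos}{Kos}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Derived local-global compatibility with congruences and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived Hecke action on the homology of an arithmetic group agrees with the action of Feng's spectral Hecke algebra on the derived Galois deformation ring, allowing congruences and torsion. The comparison holds at every good prime and with integral coefficients. At Taylor--Wiles primes, and more generally at primes $q\equiv 1 \pmod p$ with regular Frobenius, it lifts to an equivalence of dg modules. We deduce that derived Hecke operators generate the mod $p$ cohomology from its lowest degree exactly when the mod $p$ deformation ring is a complete intersection. The results assume conjectures of Calegari--Geraghty type on Galois representations and vanishing of homology.
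\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Venkatesh's derived Hecke algebra \cite{V} acts on the homology of an arithmetic group. The derived deformation ring $\cR_S$ of Galatius and Venkatesh \cite{GV} is a Galois-theoretic model for that homology. Feng \cite{F} supplied a Galois-theoretic model for the action: a \emph{spectral Hecke algebra} $\mathcal S_q^{\mathrm{Hk}}$, which co-acts on $\cR_S$. His main result, \emph{derived local-global compatibility} \cite[Theorem 6.3]{F}, identifies the dual of this co-action with the derived Hecke action. Besides the standard conjectures on Galois representations, it is subject to three restrictions.
\begin{enumerate}
\item[(a)] The localized Hecke algebra must equal the coefficient ring (``no congruences''), and the homology must be torsion-free.
\item[(b)] The prime $q$ must be a Taylor--Wiles prime, congruent to $1$ modulo a large and unspecified power of $p$.
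\item[(c)] Only homotopy groups are compared, with coefficients in a ring in which $q=1$.
\end{enumerate}

Restriction (a) is what makes the proof work. It turns both sides into exterior algebras, and the theorem then comes down to Venkatesh's reciprocity law in degree one. Without it, $\pi_*\cR_S$ is the Koszul homology of an ideal about which little is known. Galatius and Venkatesh point out that their own comparison with the derived Hecke algebra would then fail as stated, and they expect it to survive after tensoring with $\Q$ \cite[Remark 1.1]{GV}. On the other hand, Zhu's conjectures \cite[\S 4.3, \S 4.7]{Zhu} suggest an integral statement about chain complexes.

We remove (a) and (b). We remove (c) at all Taylor--Wiles primes, and also at a larger class of primes where Frobenius need not be semisimple.

\subsection{The idea of the proof}
Taylor--Wiles patching, carried out relative to the local deformation ring at $q$, writes the homology and $\cR_S$ as derived fibers of free modules over the same power series ring $\rR^{\ur}_\infty$. We patch functorially in the representation of $G(\Q_q)$, and keep track of enough ordinary Hecke operators to generate the deformation ring. A derived Hecke operator and a spectral Hecke operator then both give self-extensions of the patched module over a \emph{regular} ring $\Omega$ which surjects onto $\rR_\infty^{\ur}$. Such $\Ext$ groups are free modules. So the two operators can be compared at the generic point of $\rR^{\ur}_\infty/p$. There Frobenius is strongly regular, whatever its residual value was, and the comparison is a calculation with a torus.

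For the statement about dg modules the generic point is not enough, and we determine the whole patched module at the auxiliary level at $q$. The ring acting on it is singular. However, flatness over the diamond operators kills the Eisenbud operators, and this forces the module to be free.

\subsection{What is proved here?}

\subsubsection{The automorphic side}
As in \cite{F}, let $G$ be a split, semisimple, simply connected group over $\Q$. Let $T$ be a split maximal torus, $r$ its rank and $W$ the Weyl group. Fix a prime $p\nmid \#W$ and a finite field $k$ of characteristic $p$, with ring of Witt vectors $\OO$. The letter $\Lambda$ denotes $\OO$ or any $\OO/p^m$.

Let $K=\prod K_q$ be a level, and let $Y(K)$ be the locally symmetric space, whose isotropy groups we assume to have order prime to $p$. Put $\delta=\operatorname{rank}G(\mathbf R)-\operatorname{rank}K_\infty$ and define $j_0$ by $2j_0+\delta=\dim Y(K)$. Fix a finite set $S\ni p$ outside which $K_q=G(\Z_q)$, and call the primes outside $S$ \emph{good}. Let $\mf m$ be a maximal ideal of the Hecke algebra, with residue field $k$, such that
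\[
C:=C_*(Y(K);\OO)_{\mf m}\neq 0 .
\]
For each good $q$, the dg Hecke algebra $\sH_q$ acts on $C$. Its cohomology with coefficients in $\Lambda$ is the derived Hecke algebra $\cH_q(\Lambda)$.

\subsubsection{The Galois side}
Let $\bar\rho\colon \operatorname{Gal}(\overline\Q/\Q)\to\hG(k)$ be attached to $\mf m$. Let $\cR_S$ be its crystalline derived deformation ring and $\rR_S=\pi_0\cR_S$. For each good $q$, the dual $\sE_q$ of the framed spectral Hecke algebra acts on $\cR_S$; we write $\cE_q(\Lambda)$ for its cohomology with coefficients in $\Lambda$. Classes in $\cH_q(\Lambda)$ and $\cE_q(\Lambda)$ are said to \emph{match} if they correspond under Feng's local isomorphism at the generic value of Frobenius (Definition \ref{def:match}). This is a purely local condition.

Our hypotheses are stated precisely in \S\ref{ssec:hyp}. Briefly:
\begin{itemize}
\item[(H1)] $\bar\rho$ has big image and satisfies the local conditions of \cite[\S 10]{GV};
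\item[(H2)] Hecke-valued Galois representations exist and satisfy the usual, underived, local-global compatibility up to semisimplification;
\item[(H3)] $H_i(Y(K);k)_{\mf m}=0$ for $i\notin[j_0,j_0+\delta]$.
\end{itemize}
Congruences and torsion are allowed, and $\mf m$ need not lift to characteristic zero.

A good prime $q\equiv1\pmod p$ is a \emph{Taylor--Wiles prime} if $\bar\rho(\Frob_q)$ is conjugate to a strongly regular element of $\hT(k)$; we fix such an element. More generally, we call a good prime $q\equiv 1\pmod p$ \emph{regular} if the centralizer of $\bar\rho(\Frob_q)$ has dimension $r$ and the centralizer of its semisimple part is connected. For a set $\cQ$ of regular primes containing the Taylor--Wiles primes there is one more underived hypothesis, (H4). It is automatic when $\cQ$ is the set of Taylor--Wiles primes.

\subsubsection{Summary of results}

\begin{mainthm}\label{thm:A}
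Assume \textup{(H1)--(H3)}. Let $\cQ$ be the set of all Taylor--Wiles primes, or any larger set of regular primes satisfying \textup{(H4)}. There are an integer $\mu\ge1$ and an isomorphism
\[
\Phi\colon \cR_S^{\oplus\mu}[j_0]\xrightarrow{\ \sim\ }C\qquad\text{in }D(\OO)
\]
with the following properties.
\begin{enumerate}
\item Let $q$ be any good prime and $\Lambda$ any of the coefficient rings. Every $x\in\cH^i_q(\Lambda)$ matches some $x'\in\cE^i_q(\Lambda)$. For every matching pair, $\Phi$ intertwines the morphisms
\[
x'\colon\cR_S\to\cR_S\dotimes_\OO\Lambda[i]\qquad\text{and}\qquad x\colon C\to C\dotimes_\OO\Lambda[i].
\]
\item For $q\in\cQ$ there is a locally defined homomorphism of dg algebras $\Sat_q\colon\sH_q\to\sE_q$, taking each class to a matching class. For every finite $\Sigma\subset\cQ$, the isomorphism $\Phi$ lifts to an equivalence of dg modules over $\bigotimes_{q\in\Sigma}\sH_q$.
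\item If $q$ is a Taylor--Wiles prime, $\Sat_q$ comes from an equivalence between the completion of $\sH_q$ at $\mf m$ and the dual of Feng's $\mathcal S_q^{\mathrm{Hk}}$.
\end{enumerate}
\end{mainthm}

In the situation of \cite{F} one has $\mu=1$, and the cohomology is free of rank one over the global derived Hecke algebra \cite[\S 8]{V}. The dual of part (1) then gives the compatibility of \cite[Theorem 6.3]{F} at every Taylor--Wiles prime, as Feng expected.

Feng states his theorem with the global derived Hecke algebra in place of the cohomology. The next result decides, modulo $p$, when that formulation remains correct. Let $\tT$ be the algebra of endomorphisms of $H^*(Y(K);k)_{\mf m}$ generated by the $\cH_q(k)$ for all good $q$.

\begin{mainthm}\label{thm:B}
Assume \textup{(H1)--(H3)}. Then $\tT$ is graded commutative, and the following are equivalent:
\begin{enumerate}
\item[(i)] $H^*(Y(K);k)_{\mf m}$ is generated over $\tT$ in degree $j_0$;
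\item[(ii)] $\tT^{\delta}\cdot H^{j_0}(Y(K);k)_{\mf m}=H^{j_0+\delta}(Y(K);k)_{\mf m}$;
\item[(iii)] $\rR_S/p$ is a complete intersection.
\end{enumerate}
In that case $\tT\cong(\rR_S/p)\otimes_k\wedge^*k^\delta$, and the cohomology is free of rank $\mu$ over $\tT$.
\end{mainthm}

The statement one would most like is Theorem \ref{thm:A}(2) at \emph{every} good prime. We do not prove it. At primes outside $\cQ$ we compare all the individual operators, but not the higher homotopies among them.

\subsubsection{Earlier work}
The freeness of the homology over $\pi_*\cR_S$ is due to Galatius and Venkatesh \cite[Theorem 14.1]{GV}. Cai \cite{Cai} extended it to allow congruences, and Molin \cite{Mol} proved a version in characteristic zero. These two extensions concern the module structure over the deformation ring, not the derived Hecke action. For the derived Hecke action the closest results are \cite[Theorem 8.5]{V}, \cite[Theorem 15.2]{GV} and \cite[Theorem 6.3]{F}. All three assume (a), and our proofs use none of them.

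We use the patching method of Calegari and Geraghty \cite{CG} and Diamond's freeness argument \cite{Dia}. We make patching functorial with ultrafilters, following Scholze \cite{Sch} and Gee--Newton \cite{GN}. The local model $\cY$ of \S\ref{ssec:borel} is the one that underlies the coherent Springer sheaf of \cite{BCHN,Hel,Zhu}, and Proposition \ref{prop:structure} is an instance of the predictions made in \cite{Zhu}. Far more general local equivalences, with field coefficients, are proved in \cite{Zhu2}; we do not use them.

\subsection{Guide to the paper}
Sections \ref{sec:spectral} and \ref{sec:hecke} are local: they describe the two Hecke algebras and define matching. Section \ref{sec:global} states the hypotheses and gives a presentation of the derived deformation ring. Patching is carried out in \S\ref{sec:patch}. Theorem \ref{thm:A} is proved in \S\ref{sec:main} and Theorem \ref{thm:B} in \S\ref{sec:ci}. The appendix contains three lemmas of commutative algebra.

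Derived categories are stable $\infty$-categories, and a dg algebra is an associative algebra in $D(\OO)$. Unadorned tensor products are over $\OO$. We replace the pro-rings of \cite{GV} by their limits.

\section{The spectral Hecke algebra at a good prime}\label{sec:spectral}

\subsection{Definition}
Fix a good prime $q$, an arithmetic Frobenius $\Frob_q$, and a generator of tame inertia. Put $\bar\phi=\bar\rho(\Frob_q)$. Let $\Loc$ be the derived $\OO$-scheme of pairs $(\phi,\sigma)\in\hG^2$ with
\begin{equation}\label{eq:tame}
\phi\sigma\phi^{-1}\sigma^{-q}=1 .
\end{equation}
Its underlying scheme is flat over $\OO$ of relative dimension $\dim G$ (\cite[\S 2]{DHKM}, \cite[\S 3.1]{Zhu}). So $\Loc$ is classical and a local complete intersection. Its completed local ring $\rL=\rL_q$ at $(\bar\phi,1)$ is the framed deformation ring of $\bar\rho$ at $q$, in both the classical and the derived sense. Let $\mf n$ be the ideal of the locus $\sigma=1$. Then $\rL^{\ur}=\rL/\mf n$ is the completed local ring of $\hG$ at $\bar\phi$.

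Following \cite[Remark 3.3]{F}, the spectral Hecke algebra at $q$ is the coalgebra $\rL^{\ur}\dotimes_{\rL}\rL^{\ur}$. We work with its $\rL^{\ur}$-linear dual:
\[
\sE_q=\REnd_{\rL}(\rL^{\ur}),\qquad \cE_q^i(\Lambda)=\Ext^i_{\rL}(\rL^{\ur},\rL^{\ur}\otimes\Lambda).
\]
For a complex $N$ of $\rL$-modules, the dual of the co-action of \cite[\S 4.4]{F} on $\rL^{\ur}\dotimes_{\rL}N$ is the action of $\sE_q$ through the first factor.

Let $\mf p_q=(p)+\mf n$. This is a prime ideal, at which $\phi$ is the generic point of $\hG_k$. The module $\mf n/\mf n^2$ is the cokernel of the transpose of $\Ad\phi-q$. If $q\not\equiv1\pmod p$, this operator is invertible at $\mf p_q$. Hence $\mf n_{\mf p_q}=0$, and
\begin{equation}\label{eq:spectorsion}
\cE^i_q(\Lambda)_{\mf p_q}=0\qquad(i>0,\ q\not\equiv1 \bmod p).
\end{equation}

\subsection{Reduction to the torus}\label{ssec:borel}
For the rest of this section let $q\equiv1\pmod p$. Let $T_q$ be the largest $p$-group quotient of $T(\mathbf F_q)$, and put $T^+=\ker(T(\Z_q)\to T_q)$. Set
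\[
A=\OO[T(\Q_q)/T^+],\qquad A^{\ur}=A\otimes_{\OO[T_q]}\OO=\OO[\hT],\qquad Z=A^W,\qquad Z^{\ur}=(A^{\ur})^W=\OO[\hG]^{\hG}.
\]
Class field theory gives a tautological character $\chi\colon W_{\Q_q}\to\hT(A)$, which we normalize so that $\chi(\Frob_q)$ reduces to the tautological point of $\hT(A^{\ur})$. It identifies $\Spec A$ with the identity component of the analogue of $\Loc$ for $\hT$.

Let $\tG$ be the scheme of pairs $(B,\phi)$, with $B\subset\hG$ a Borel subgroup and $\phi\in B$. Write $U$ for the unipotent radical of $B$, and $\mf b,\mf u$ for the Lie algebras. Let $\cY$ be the derived scheme of triples $(B,\phi,\sigma)$ such that $\phi,\sigma\in B$, the relation \eqref{eq:tame} holds in $B$, and the image of $(\phi,\sigma)$ in $(B/U)^2=\hT^2$ lies in $\Spec A$. There are maps
\[
\Loc\xleftarrow{\ \pi\ }\cY\longrightarrow\Spec A ,
\]
and $\pi$ is proper.

\begin{lemma}\label{lem:torus}
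Let $\mf p\supset\mf p_q$ be a prime of $\rL$ at which $\phi$ is strongly regular.
\begin{enumerate}
\item The base change of $\cY$ to $\rL_{\mf p}$ is a finite \'etale $W$-torsor $\Spec\rB_{\mf p}$. The map $A\to\rB_{\mf p}$ is flat and $W$-equivariant, and
\[
\rB_{\mf p}=\rL_{\mf p}\otimes_ZA,\qquad \rB^{\ur}_{\mf p}:=\rB_{\mf p}\otimes_{\rL}\rL^{\ur}=\rB_{\mf p}\otimes_AA^{\ur}.
\]
\item Let $E$ be a commutative $\rL_{\mf p}\otimes A$-algebra whose Jacobson radical contains $\mf p$. Suppose that in $E$
\begin{equation}\label{eq:lgc}
f(\rho(g))=f(\chi(g))\qquad\text{for all }f\in\OO[\hG]^{\hG},\ g\in W_{\Q_q},
\end{equation}
where $\rho$ is the universal lifting. Then $\rL_{\mf p}\otimes A\to E$ factors through $\rB_{\mf p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $\mf p$ we have $\sigma=1$ and $q=1$, and $\Ad\phi-1$ is invertible on $\operatorname{Lie}\hG/\mf b$. So the relative tangent complex of $\pi$ is acyclic and $\pi$ is \'etale above $\mf p$. The Borel subgroups containing $\phi$ form an \'etale $W$-torsor, and each identifies the centralizer of $\phi$ with $\hT$. The operator $\Ad\phi-q$ is invertible on the root spaces. Induction on the powers of $\mf p$ therefore shows that $\sigma$ lies in this torus. Thus, locally at the points in question, $\cY$ is $\hG/\hT\times\Spec A$, and $\sigma=1$ is cut out by the augmentation ideal of $T_q$. Since $\rL$ is flat over $\Loc$, the assertions follow. The first displayed equality holds because it is a map of $W$-torsors.

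(2) The elements $\phi$ and $\chi(\Frob_q)$ have the same image in $\hT\git W$. So they determine a Borel subgroup over $E$, that is, a map $\rB_{\mf p}\to E$. Let $\chi'\colon W_{\Q_q}\to\hT(E)$ be the resulting character. For any Frobenius lift $g$, the points $\chi(g)$ and $\chi'(g)$ have the same image in $\hT\git W$. They agree modulo the radical of $E$, because inertia has $p$-power order under both characters. The map $\hT\to\hT\git W$ is \'etale there, so they are equal. Frobenius lifts generate $W_{\Q_q}$, so $\chi=\chi'$.
\end{proof}

The lemma always applies to $\mf p_q$. If $q$ is a Taylor--Wiles prime, it also applies to the maximal ideal. In that case the chosen element of $\hT(k)$ identifies the completion $\widehat Z$ of $Z$ with a completion of $A$, which is the ring $\rS_q$ of \cite[\S 3]{F}. The proof shows that $\rL$ is a power series ring over $\rS_q$. So $\sE_q$ is a flat base change of $\REnd_{\rS_q}(\rS_q^{\ur})$, which is the dual of $\mathcal S_q^{\mathrm{Hk}}$.

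\subsection{Explication at regular primes}
Write $\OO[T_q]=\OO[[z_1,\dots,z_r]]/((1+z_i)^{q-1}-1)$, where the $z_i$ are coordinates on $\hT$ at the identity.

\begin{lemma}\label{lem:regular}
Let $q$ be a regular prime. The base change of $\cY$ to $\rL$ is the spectrum of a quotient $\rB=\rB_q$ of $\rL\otimes A$, finite over $\rL$. Moreover:
\begin{enumerate}
\item $\rB/\mf n\rB=\rL^{\ur}\otimes_{Z^{\ur}}A^{\ur}$, and this ring is flat over $\rL^{\ur}$ and over $A^{\ur}$. The inertia group in $W$ of a closed point is generated by the reflections $s_\alpha$ in the roots $\alpha$ of $\hG$ that take the value $1$ there.
\item $\rB=\widetilde\rB\otimes_{\OO[[z]]}\OO[T_q]$, where $\widetilde\rB$ is flat over $\OO[[z]]$ and is a finite product of formally smooth complete local $\OO$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following results of Steinberg \cite{St}. A regular element lies in finitely many Borel subgroups. For a simply connected group, the adjoint quotient is an affine space and the quotient map is smooth at regular elements.

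The connectedness assumption says that the stabilizer in $W$ of the semisimple part of $\bar\phi$ is the reflection group described in (1). It equals the stabilizer of a lift to the simply connected cover of $\hG$, and that cover is \'etale since $p\nmid\#W$. So Steinberg's smoothness statements hold for $\hG$ near $\bar\phi$. Over a neighborhood of $\bar\phi$, the scheme $\hG\times_{\hT\git W}\hT$ is therefore smooth over $\hT$ and finite flat over $\hG$. The map to it from $\tG$ is finite and birational, hence an isomorphism. This proves (1), and shows that the underlying scheme of $\cY_{\rL}$ is closed in $\Spec(\rL\otimes A)$.

For (2), locally on the flag variety write $B=\hT\ltimes U$ and split \eqref{eq:tame} into two components. The $\hT$-component says $(1+z_i)^{q-1}=1$. Let $\widetilde\rB$ be the completion, at the closed points of $\rB$, of the scheme of triples satisfying only the $U$-component. The derivative of that equation in $\sigma$ is $\Ad\bar\phi-1\colon\mf b\to\mf u$. Its kernel has dimension at most $r$, because $\bar\phi$ is regular and centralizers are smooth when $p\nmid\#W$. So it is surjective, and $\widetilde\rB$ is formally smooth of relative dimension $\dim G+r$. The ring $\widetilde\rB/(p,z)$ is finite over $\rL/p$, so it has dimension at most $\dim G$. Hence $p,z_1,\dots,z_r$ is a regular sequence. This gives the flatness, and also shows that $\cY_{\rL}$ is classical.
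\end{proof}

\section{Comparison with the derived Hecke algebra}\label{sec:hecke}

\subsection{The local derived Hecke algebra}
Put $G_q=G(\Q_q)$ and $V=V_q=\OO[G_q/K_q]$. In the derived category $D(G_q)$ of smooth $\OO[G_q]$-modules, set
\[
\sH_q=\REnd(V),\qquad\cH^i_q(\Lambda)=\Ext^i(V,V\otimes\Lambda).
\]
The Satake isomorphism identifies $H_q:=\cH_q^0(\OO)$ with $\OO[\hG]^{\hG}$. In particular $H_q/p$ embeds in $\rL^{\ur}/p$.

\begin{lemma}\label{lem:auttorsion}
If $q\not\equiv1\pmod p$, there is $t\in H_q$, not divisible by $p$, such that $x\circ t=0$ for all $x\in\cH^i_q(\Lambda)$ with $i>0$.
\end{lemma}

\begin{proof}
Let $g=\lambda(q)$ for a regular cocharacter $\lambda$, and let $t$ be the operator of the double coset $K_qgK_q$. It factors through $\OO[G_q/J]$, where $J=K_q\cap gK_qg^{-1}$. The group $J$ lies in an Iwahori subgroup, so its pro-order is prime to $p$. Hence $\OO[G_q/J]$ is projective.
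\end{proof}

Now let $q\equiv1\pmod p$. Let $I\subset K_q$ be the standard Iwahori subgroup and $I^+=\ker(I\to T_q)$. The representation $\Pi=\Pi_q=\OO[G_q/I^+]$ is finitely generated and projective, and it is free over $\OO[T_q]$. Put $\HH=\End(\Pi)$, and let $\HH_f$ be the subalgebra supported on $K_q$. We use the following consequences of the Bernstein presentation \cite{Vig}; see also \cite[\S 4]{V}.
\begin{itemize}
\item $\HH$ contains $A$, the subring $Z$ is central, and $\HH=A\otimes_{\OO[T_q]}\HH_f$. The algebra $\HH_f$ is free of rank $\#W$ over $\OO[T_q]$.
\item The quotient $\HH_0=\OO\otimes_{\OO[T_q]}\HH$ is the Iwahori--Hecke algebra. Modulo $q-1$ it is the crossed product $A^{\ur}\rtimes W$, and $\HH_f$ maps onto the group algebra of $W$.
\item The index $[K_q:I]$ is a unit. The idempotent $e\in\HH_0$ attached to $K_q$ reduces modulo $q-1$ to the average over $W$, and $e\HH_0e=Z^{\ur}e=H_q$.
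\end{itemize}

For a complex $P$ of $\HH$-modules, write
\[
P_0=\HH_0\dotimes_{\HH}P=A^{\ur}\dotimes_AP=\OO\dotimes_{\OO[T_q]}P .
\]
Then $\Pi_0=\OO[G_q/I]$ and $e\Pi_0=V$. The functor $-\dotimes_{\HH}\Pi$ is fully faithful, since $\Pi$ is compact and projective. Hence
\begin{equation}\label{eq:dgH}
\sH_q=\REnd_{\HH}(e\HH_0).
\end{equation}
So $\sH_q$ is a dg algebra over $Z$, and it acts on $eP_0$ functorially in $P$. Likewise the derived Hecke algebra of the torus,
\[
\cH^i_T(\Lambda):=\Ext^i_A(A^{\ur},A^{\ur}\otimes\Lambda)=A^{\ur}\otimes H^i(T_q;\Lambda),
\]
acts on $P_0$. The next lemma is Venkatesh's derived Satake isomorphism \cite[Theorem 3.3 and \S 4]{V}, in a form valid for all $\Lambda$.

\begin{lemma}\label{lem:satake}
For $i>0$, the map $h\mapsto ehe$ is an isomorphism $\cH^i_T(\Lambda)^W\to\cH^i_q(\Lambda)$.
\end{lemma}

\begin{proof}
By Mackey's formula, $\Ext^i(\Pi_0,\Pi_0\otimes\Lambda)$ is the sum over the affine Weyl group of the groups $H^i(I\cap wIw^{-1};\Lambda)=H^i(T_q;\Lambda)$. The class $c$ in the summand of $w$ equals both $c\,[IwI]$ and $[IwI]\,w^{-1}(c)$. For $i>0$ all these groups are killed by $q-1$. So the sum is the $\HH_0$-bimodule $\cH_T^i(\Lambda)\rtimes W$. Multiply on both sides by $e$.
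\end{proof}

Choose an idempotent $\epsilon\in\HH_f$ lifting the sign idempotent of $k[W]$. By Nakayama's lemma, $\HH_f\epsilon$ is free over $\OO[T_q]$ with basis $\epsilon$. So $\HH\epsilon=A\epsilon$ is free of rank one over $A$.

\begin{lemma}\label{lem:morita}
Let $\mf z\ni p$ be a prime of $Z$ corresponding to a strongly regular conjugacy class. Then $\HH_{\mf z}\cong\End_{Z_{\mf z}}(A_{\mf z}\epsilon)$. For every $\HH_{0,\mf z}$-module $N$, multiplication gives an isomorphism $A^{\ur}\otimes_{Z^{\ur}}eN\cong N$.
\end{lemma}

\begin{proof}
The ring $A_{\mf z}$ is a Galois extension of $Z_{\mf z}$ with group $W$. So both algebras in the first assertion are free of rank $(\#W)^2$. Over the residue field of $\mf z$, the group $T_q$ becomes trivial and $\HH$ becomes the crossed product of a Galois algebra with its group. That is the full endomorphism algebra, so Nakayama's lemma proves the first assertion. In the same way $\HH_{0,\mf z}\cong\End_{Z^{\ur}_{\mf z}}(A^{\ur}_{\mf z}e)$, and Morita equivalence gives the second.
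\end{proof}

\subsection{Matching classes}
Let $q\equiv1\pmod p$ and $\mf p=\mf p_q$. By Lemma \ref{lem:torus}(1), flat base change gives maps
\begin{equation}\label{eq:match}
\cH_T^i(\Lambda)\longrightarrow\Ext^i_{\rB_{\mf p}}(\rB^{\ur}_{\mf p},\rB^{\ur}_{\mf p}\otimes\Lambda)\longleftarrow\cE^i_q(\Lambda).
\end{equation}

\begin{defn}\label{def:match}
Let $q$ be a good prime, $x\in\cH_q^i(\Lambda)$ and $x'\in\cE^i_q(\Lambda)$.
\begin{itemize}
\item If $i=0$, they \emph{match} when $x'$ is the image of $x$ under $H_q\otimes\Lambda\to\rL^{\ur}\otimes\Lambda$.
\item If $i>0$ and $q\equiv1\pmod p$, write $x=ehe$ with $h\in\cH^i_T(\Lambda)^W$. They \emph{match} when $h$ and $x'$ have the same image in \eqref{eq:match}.
\item If $i>0$ and $q\not\equiv1\pmod p$, they always \emph{match}. Indeed both vanish at $\mf p_q$, by \eqref{eq:spectorsion} and Lemma \ref{lem:auttorsion}.
\end{itemize}
\end{defn}

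In the last case, Theorem \ref{thm:A}(1) says that $x$ and $x'$ both act by zero. At a Taylor--Wiles prime the right-hand map in \eqref{eq:match} is injective, so $x'$ is determined by $x$. If also $q=1$ in $\Lambda$, then $x\mapsto x'$ is the identification of \cite[\S 5.2]{F}, which passes through $\rS_q^{\ur}\otimes H^*(T_q;\Lambda)$.

\begin{prop}\label{prop:exist}
Every $x\in\cH^i_q(\Lambda)$ matches some $x'\in\cE^i_q(\Lambda)$.
\end{prop}

\begin{proof}
Only the second case needs proof. Let $\cY_0$ be the derived base change of $\cY$ from $A$ to $A^{\ur}$. Then $h$ gives a morphism $\OO_{\cY_0}\to\OO_{\cY_0}\dotimes\Lambda[i]$.

Consider the smooth scheme of triples $(B,\phi,\sigma)$ with $\phi\in B$ and $\sigma\in U$. Inside it, $\cY_0$ is the derived locus where the $U$-valued function $\phi\sigma\phi^{-1}\sigma^{-q}$ is trivial, and $\tG$ is the locus where $\sigma$ is trivial. Both loci have normal bundle $\mf u$. So the Grothendieck dual of the restriction map $b\colon\OO_{\cY_0}\to\OO_{\tG}$ is a map of $\OO_{\cY_0}$-modules $a\colon\OO_{\tG}\to\OO_{\cY_0}$. Where $b$ is an isomorphism, a comparison of the two Koszul complexes shows that $a$ is multiplication by $\eta=\det(\Ad\phi-q\mid\mf u)$.

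The Jacobian of $\pi\colon\tG\to\hG$ has the same divisor as $J=\det(\Ad\phi-1\mid\mf u)$. So the relative dualizing sheaf is trivial. We get a trace $\operatorname{tr}\colon R\pi_*\OO_{\tG}\to\OO_{\hG}$, which over the \'etale locus is $u\mapsto\sum_{w}w(u/J)$. Now form, in the derived category of $\Loc$, the composite
\[
\OO_{\hG}\longrightarrow R\pi_*\OO_{\tG}\xrightarrow{\ b\circ h\circ a\ }R\pi_*\OO_{\tG}\dotimes\Lambda[i]\xrightarrow{\ \operatorname{tr}\ }\OO_{\hG}\otimes\Lambda[i].
\]
Its base change to $\rL$ is a class in $\cE_q^i(\Lambda)$, whose image in \eqref{eq:match} is $\sum_ww(h\eta/J)$. We have $\eta\equiv J$ modulo $q-1$, and $(q-1)h=0$. So this image is $\#W\cdot h$. Divide by $\#W$.
\end{proof}

\section{The global setting}\label{sec:global}

\subsection{Hypotheses}\label{ssec:hyp}
Put $\mf g=\Ad\bar\rho$. For a finite set $\Sigma$ of good primes, a subscript $\Sigma$ denotes the product or (completed) tensor product over $q\in\Sigma$.

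\begin{itemize}
\item[(H1)] The representation $\bar\rho$ is odd and satisfies the local conditions of \cite[\S 10]{GV}. In particular, the crystalline condition at $p$ is formally smooth of the expected dimension, and $H^*(\Q_v,\mf g)=0$ at the other $v\in S$. Also $H^0(\Q,\mf g)=H^0(\Q,\mf g^*(1))=0$. Finally, for each $N$, every nonzero class in $H^1(\Q,\mf g)$ or $H^1(\Q,\mf g^*(1))$ has nonzero restriction at infinitely many Taylor--Wiles primes $v\equiv1\pmod{p^N}$.
\end{itemize}
The last two sentences are the usual consequences of big image, for large $p$, via the Chebotarev theorem.

We use the following results from \cite[\S\S 4--9]{GV}. The crystalline derived deformation functor with ramification allowed at $S\cup\Sigma$ is represented by a ring $\cR_{S\cup\Sigma}$, with $\pi_0$ equal to Mazur's ring $\rR_{S\cup\Sigma}$. Its tangent cohomology $\mf t^i$ is the Selmer group of $\mf g$ in degree $i+1$, and $\dim\mf t^0-\dim\mf t^1=-\delta$. A map of complete local derived rings is an equivalence if it is an isomorphism on tangent cohomology. Fix compatible framings of the universal deformations. They make $\cR_{S\cup\Sigma}$ an $\rL_\Sigma$-algebra, and for disjoint $\Sigma$ and $\Sigma_1$ we have
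\begin{equation}\label{eq:descent}
\cR_{S\cup\Sigma_1}\simeq\rL_\Sigma^{\ur}\dotimes_{\rL_\Sigma}\cR_{S\cup\Sigma_1\cup\Sigma}.
\end{equation}
Taking $\Sigma_1=\emptyset$ defines the action of the $\sE_q$ on $\cR_S$.

If all primes of $\Sigma$ are $1$ modulo $p$, let $Y_0(\Sigma)$ and $Y_1(\Sigma)$ be the spaces with level $I$, respectively $I^+$, at these primes.

\begin{itemize}
\item[(H2)] Let $\Sigma$ be any such set. Let $\mathbf T$ be the tensor product of the $H_q$ over all but finitely many good $q\notin\Sigma$. Let $C_1(\Sigma)$ be the localization of $C_*(Y_1(\Sigma);\OO)$ at $\mf m\cap\mathbf T$. Then there is an $\OO$-algebra map from $\rR_{S\cup\Sigma}$ to the image of $\mathbf T$ in $\End_{D(\OO[T_\Sigma])}(C_1(\Sigma))$, with two properties. At each good $q\notin\Sigma$, every $f\in H_q$ acts as $f(\rho(\Frob_q))$. At each $q\in\Sigma$, the identities \eqref{eq:lgc} hold.
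\item[(H3)] $H_i(Y(K);k)_{\mf m}=0$ for $i\notin[j_0,j_0+\delta]$.
\item[(H4)] For every finite $\Sigma\subset\cQ$, the vanishing in (H3) holds for $Y_0(\Sigma)$. Moreover, for $q\in\Sigma$, the ring $\rL_q\otimes A_q$ acts on $H_{j_0}(C_1(\Sigma))$ through $\rB_q$.
\end{itemize}
By (H2), $C_1(\Sigma)$ does not depend on which primes are omitted from $\mathbf T$.

\begin{remark}
For sets of Taylor--Wiles primes, (H2) is the usual input of the Calegari--Geraghty method; compare \cite[Conjecture 6.1 and \S 13]{GV} and \cite[\S 6]{V}, on which \cite{F} rests. We assume the same conjecture at the other primes $q\equiv1\pmod p$. Without that extension, the proof still gives Theorem \ref{thm:A} with those primes left out. For $\mathrm{GL}_n$ over CM fields, the identities \eqref{eq:lgc} are proved modulo a nilpotent ideal in \cite[Theorem 3.1.1]{ACC}.

Hypothesis (H3) is weaker than the vanishing and torsion-freeness assumed in \cite{F}.

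The second half of (H4) says that $\rho|_{W_{\Q_q}}$ lies in a Borel subgroup with diagonal character $\chi$, as \cite{Zhu} predicts. Here $B/U$ is identified with $\hT$ in the way that fits the normalization of the Bernstein presentation; our arguments do not depend on that choice. For Taylor--Wiles primes, (H4) follows from (H2) and (H3) by Lemmas \ref{lem:torus}(2) and \ref{lem:morita}.
\end{remark}

\subsection{The derived Hecke action}
Let $\Sigma$ be any finite set of good primes. For $\tau\in D(G_\Sigma)$, put
\[
\bC(\tau)=C_*\bigl(G(\Q);\ \OO[G(\mathbf A_f^{\Sigma})/K^\Sigma]\otimes\tau\bigr)_{\mf m}.
\]
This is the homology of the discrete group $G(\Q)$, localized with respect to the Hecke operators away from $\Sigma$. These operators act on the complex itself, not only up to homotopy. The symmetric space is contractible, so $\bC(V_\Sigma)=C$. Functoriality gives the action of $\sH_\Sigma$ on $C$. Its dual is the action of \cite{V} on cohomology.

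\subsection{A presentation of the derived deformation ring}
Call a finite set $Q$ of Taylor--Wiles primes, disjoint from $\Sigma$, \emph{sufficient} if $H^1(\Z[1/S\Sigma],\mf g^*(1))$ injects into $\bigoplus_{v\in Q}H^1(\Q_v,\mf g^*(1))$. Put $s=r\cdot\#Q$ and $d=\#\Sigma\cdot\dim G$.

Let $\cR^\square_Q$ be obtained from $\cR_{S\cup\Sigma\cup Q}$ by adding a universal framing at each prime of $\Sigma$. It is an $\rL_\Sigma$-algebra. Coordinates centered at our fixed framing identify it with $\cR_{S\cup\Sigma\cup Q}[[w_1,\dots,w_d]]$. Put
\[
\rS_Q^\square=\OO[T_Q][[w]],\qquad\rS_\infty=\OO[[y_1,\dots,y_s,w]],\qquad \rR_\infty=\rL_\Sigma[[x_1,\dots,x_{s-\delta}]].
\]
Write $\rS_Q^\square=\rS_\infty/((1+y_i)^{p^{N_i}}-1)$. By \eqref{eq:descent}, we have $\cR_Q^\square\dotimes_{\rS^\square_Q}\OO\simeq\cR_{S\cup\Sigma}$ as $\rL_\Sigma$-algebras.

The next lemma is a version at finite level of the limit formula of \cite{GV} and \cite{Cai}.

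\begin{lemma}\label{lem:present}
If $Q$ is sufficient, there is a surjection of $\rL_\Sigma$-algebras $\theta\colon\rR_\infty\to\pi_0\cR_Q^\square$. For any such $\theta$, and any lift $\varphi\colon\rS_\infty\to\rR_\infty$ of $\rS_\infty\to\pi_0\cR^\square_Q$, we have
\[
\cR_Q^\square\simeq\rR_\infty\dotimes_{\rS_\infty}\rS_Q^\square,\qquad\text{and hence}\qquad\cR_{S\cup\Sigma}\simeq\rR_\infty\dotimes_{\rS_\infty}\OO .
\]
\end{lemma}

\begin{proof}
Let $\mf t^i$ denote the tangent cohomology of $\cR_Q^\square$ relative to $\rL_\Sigma$. It is $H^{i+1}$ of the Selmer complex of $\mf g$ whose local condition is the zero complex at $\Sigma$ and the full complex at $Q$. The local complexes at good primes have Euler characteristic zero, so $\sum(-1)^i\dim\mf t^i=-\delta$.

By Poitou--Tate duality, $\mf t^i$ is dual to $H^{2-i}$ of the Selmer complex of $\mf g^*(1)$ with the full condition at $\Sigma$ and the zero condition at $Q$. That complex has $H^0=0$. Its $H^1$ is an extension of a group of global classes trivial at $Q$ by $\bigoplus_{v\in Q}H^0(\Q_v,\mf g^*(1))$. The group of global classes vanishes because $Q$ is sufficient. Hence $\mf t^i=0$ for $i\ne0,1$, and restriction gives
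\[
\mf t^1\xrightarrow{\ \sim\ }\bigoplus_{v\in Q}H^2(\Q_v,\mf g)=\mf t^1(\rS^\square_Q/\OO)=k^s .
\]
So $\dim\mf t^0=s-\delta$, and $\theta$ exists.

Lift $\theta$ to a map $\rR_\infty\to\cR_Q^\square$. The two maps from the power series ring $\rS_\infty$ to $\cR_Q^\square$ agree on $\pi_0$, so they are homotopic. We obtain a map $\rR_\infty\dotimes_{\rS_\infty}\rS_Q^\square\to\cR_Q^\square$ of algebras over $\rL_\Sigma$ and $\rS_Q^\square$. The relations $(1+y_i)^{p^{N_i}}-1$ have zero differential modulo $p$. So the relative $\mf t^0$ of the source has dimension $s-\delta$, its $\mf t^1$ maps isomorphically to $\mf t^1(\rS_Q^\square/\OO)$, and its other groups vanish. Our map is therefore an isomorphism on $\mf t^1$. It is injective on $\mf t^0$ because $\theta$ is onto, hence bijective. So it is an equivalence.
\end{proof}

\begin{remark}
Taking $\Sigma=\emptyset$, we see that $\cR_S\dotimes k$ is a Koszul complex on $s$ elements of $k[[x_1,\dots,x_{s-\delta}]]$. If its homology has finite length, it lies in degrees $[0,\delta]$. So (H3) is necessary for the existence of $\Phi$.
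\end{remark}

\section{Patching the two actions}\label{sec:patch}

Fix a finite set $\Sigma$ of good primes. For $\Sigma'\subset\Sigma$, let $\rR_\infty^{\Sigma'}$ be the quotient of $\rR_\infty$ by the ideals $\mf n_q$ for $q\in\Sigma\smallsetminus\Sigma'$. It is a power series ring over $\rL_{\Sigma'}$, of dimension $\dim\rS_\infty-\delta$. Put $\rR_\infty^{\ur}=\rR_\infty^{\emptyset}$.

\begin{prop}\label{prop:patch}
For suitable $s$, there are a polynomial ring $\Omega=\rS_\infty[X_1,\dots,X_n]$, a map $\varphi\colon\Omega\to\rR_\infty$ with dense image, and an exact $\OO$-linear functor $\bP\colon D(G_\Sigma)\to D(\Omega)$ with the following properties.
\begin{enumerate}
\item $\rR_\infty\dotimes_{\rS_\infty}\OO\simeq\cR_{S\cup\Sigma}$ in $D(\rL_\Sigma)$.
\item $\bP(\tau)\dotimes_{\rS_\infty}\OO\simeq\bC(\tau)$, naturally for $\tau$ in the thick subcategory generated by $V_\Sigma$.
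\item Let $\Sigma'\subset\Sigma$ consist of primes that are $1$ modulo $p$, and put $P^{\Sigma'}=\bP(\Pi_{\Sigma'}\otimes V_{\Sigma\smallsetminus\Sigma'})$. Then $e(P^{\Sigma'})_0\simeq\bP(V_\Sigma)$, compatibly with $\Omega$ and $\sH_{\Sigma'}$. Over $\rS_\infty[T_{\Sigma'}]$, the complex $P^{\Sigma'}$ is represented by free modules of ranks $\dim H_i(Y_0(\Sigma');k)_{\mf m}$.
\item The action of $\Omega$ on $H_*(P^{\Sigma'})$ extends to a continuous action of $\rR_\infty^{\Sigma'}$, and the identities of \textup{(H2)} at the primes of $\Sigma$ hold for it. If $\Sigma'\subset\cQ$, then $\rL_q\otimes A_q$ acts on $H_{j_0}(P^{\Sigma'})$ through $\rB_q$ for each $q\in\Sigma'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The rings.} By (H1), finitely many Taylor--Wiles primes $v\notin\Sigma$ detect all tangent vectors of $\rR_{S\cup\Sigma}$. An unramified deformation at such a prime is determined by the image of Frobenius in $\hT\git W$. So there are Hecke operators $t_1,\dots,t_n\in\mf m$ at these primes whose values on the universal deformation topologically generate $\rR_{S\cup\Sigma}$.

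For each $N$, choose a sufficient set $Q_N$ of primes that are $1$ modulo $p^N$. Take it of cardinality independent of $N$, and avoiding the primes just chosen. Choose $\theta_N$ and $\varphi_N$ as in Lemma \ref{lem:present}. Two surjections of $\rL_\Sigma$-algebras $\rR_\infty\to\rR_{S\cup\Sigma}$ differ by an automorphism of $\rR_\infty$. So we may assume that the surjection induced by $\theta_N$ is independent of $N$. Let $\mf a$ be its kernel. Extend $\varphi_N$ to $\Omega$ by sending $X_i$ to a lift, along $\theta_N$, of the value of $t_i$.

Fix a nonprincipal ultrafilter on the integers $N$. Let $\varphi$ be the limit of the $\varphi_N$ along it, which exists because $\rR_\infty$ is compact. Each tuple $\varphi_N(y,w)$ generates $\mf a$, and $\mf m_{\rR_\infty}\mf a$ is open in $\mf a$. So $\varphi(y,w)$ generates $\mf a$ too, and $\varphi(\Omega)$ is dense. Over a local ring, two generating tuples of the same length differ by an invertible matrix, so they have isomorphic Koszul complexes. Now (1) follows from Lemma \ref{lem:present}.

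\emph{The functor.} Define $\bC_N(\tau)$ in the same way as $\bC(\tau)$, but with level $I^+$ at each $v\in Q_N$. Localize it also at the maximal ideals of the $A_v$ given by the chosen elements of $\hT(k)$. Let $X_i$ act on it by $t_i$. Let $\rS_m$ be the quotient of $\rS_\infty$ by the $m$-th power of its maximal ideal; it is a quotient of $\rS^\square_{Q_N}$ for large $N$. Put
\[
\bP(\tau)=R\varprojlim_m\ \operatorname*{ulim}_N\ \bC_N(\tau)\dotimes_{\OO[T_{Q_N}]}\rS_m ,
\]
where $\operatorname{ulim}$ is the ultraproduct. The inclusions $V_v\subset\OO[G_v/I]$ induce a natural map
\[
\bC(\tau)\longrightarrow\bC_N(\tau)\dotimes_{\OO[T_{Q_N}]}\OO .
\]

Let $\tau=\Pi_{\Sigma'}\otimes V_{\Sigma\smallsetminus\Sigma'}$. By Lemma \ref{lem:morita} the last map is an equivalence. So the minimal free model of $\bC_N(\tau)$ over $\OO[T_{\Sigma'}\times T_{Q_N}]$ has the ranks given in (3), independently of $N$. The limit of the matrices of its differentials along the ultrafilter is a free model of $\bP(\tau)$. Consequently both natural maps
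\[
\bP(\tau)\dotimes_{\rS_\infty}\OO\longrightarrow R\varprojlim_m\ \operatorname*{ulim}_N\ \bC_N(\tau)\dotimes_{\OO[T_{Q_N}]}\OO/p^m\longleftarrow\bC(\tau)
\]
are equivalences. Taking $\Sigma'=\emptyset$ proves (2).

The functor $\bP$ lowers connectivity by at most one, and $e\HH_0$ has a resolution by finitely generated projective $\HH$-modules. So the natural map $e(P^{\Sigma'})_0\to\bP(V_\Sigma)$ is an equivalence. This completes (3).

\emph{The Galois action.} Keep the same $\tau$. By (H2), $\rR_\infty^{\Sigma'}$ acts through $\theta_N$ on the homology of $\bC_N(\tau)\dotimes_{\OO[T_{Q_N}]}\rS_m$. By Lemma \ref{lem:torus}(2) at the primes of $Q_N$, the ring $\Omega$ acts through $\varphi_N$. For fixed $m$ these modules have bounded length. They are therefore killed by a fixed open ideal, modulo which $\varphi_N=\varphi$ for almost all $N$. So the actions pass to the limit.

The identities in (H2) and (H4) are invariant under change of framing, so they also pass to the limit. For (H4) we use that $H_{j_0}$ is the lowest homology group, and hence commutes with base change.
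\end{proof}

Two consequences of density will be used without comment. First, $\Omega$ surjects onto every quotient of $\rR_\infty$ that is finite over $\rS_\infty$. Second, $\Omega$-linear maps between the homology groups in (4) are $\rR_\infty$-linear.

Take $\Sigma'=\emptyset$. By (H3) and Lemma \ref{lem:CG},
\[
\bP(V_\Sigma)\simeq M^{\ur}[j_0],
\]
where $M^{\ur}$ is a nonzero maximal Cohen--Macaulay module over the regular ring $\rR_\infty^{\ur}$. So $M^{\ur}$ is free, say of rank $\mu$, and $\Omega\to\rR_\infty^{\ur}$ is surjective. By (1), (2) and \eqref{eq:descent}, each basis of $M^{\ur}$ gives an isomorphism
\begin{equation}\label{eq:Phi}
\Phi_\Sigma\colon\ \cR_S^{\oplus\mu}[j_0]\simeq(\rR_\infty^{\ur})^{\oplus\mu}\dotimes_{\rS_\infty}\OO\,[j_0]\simeq\bP(V_\Sigma)\dotimes_{\rS_\infty}\OO\simeq C .
\end{equation}
Comparing dimensions modulo $p$ shows that $\mu$ does not depend on $\Sigma$.

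\section{Derived local-global compatibility}\label{sec:main}

\subsection{Checking compatibility at an arbitrary good prime}

\begin{prop}\label{prop:operators}
Let $q\in\Sigma$, and let $x\in\cH_q^i(\Lambda)$ match $x'\in\cE^i_q(\Lambda)$. For any basis of $M^{\ur}$, the isomorphism $\Phi_\Sigma$ intertwines $x'$ and $x$.
\end{prop}

\begin{proof}
\emph{Reduction to the generic point.} Consider the group
\[
\mathsf X=\Ext^i_\Omega(M^{\ur},M^{\ur}\otimes\Lambda).
\]
It contains $\xi=\bP(x)$. It also contains a class $\xi'$ obtained from $x'$: extend scalars along the flat map $\rL_q\to\rR_\infty^{\{q\}}$, take the sum of $\mu$ copies using the basis, and restrict to $\Omega$. Apply $-\dotimes_{\rS_\infty}\OO$. By Proposition \ref{prop:patch}(2), $\xi$ becomes the action of $x$ on $C$. By Proposition \ref{prop:patch}(1), $\xi'$ becomes the action of $x'$ on $\cR_S^{\oplus\mu}$. So it suffices to prove that $\xi=\xi'$.

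The map $\Omega\to\rR_\infty^{\ur}$ is a surjection of regular rings, so its kernel is locally generated by a regular sequence. The Koszul resolution shows that $\mathsf X$ is free over $\rR_\infty^{\ur}\otimes\Lambda$. Hence $\mathsf X$ injects into its localization at $\mf p=p\rR^{\ur}_\infty$. We also write $\mf p$ for the preimages of this prime. It lies over $\mf p_q$.

If $i=0$, then $\xi=\xi'$ by Proposition \ref{prop:patch}(4). If $i>0$ and $q\not\equiv1\pmod p$, both classes vanish at $\mf p$, by Lemma \ref{lem:auttorsion} and \eqref{eq:spectorsion}. It remains to treat $q\equiv1\pmod p$ and $x=ehe$.

\emph{The patched complex at the generic point.} Put
\[
R=(\rR_\infty^{\{q\}})_{\mf p},\qquad B=R\otimes_{\rL_{\mf p_q}}\rB_{\mf p_q}=R\otimes_ZA,\qquad B^{\ur}=B\otimes_AA^{\ur},\qquad P=(P^{\{q\}})_{\mf p}.
\]
Apply Lemma \ref{lem:torus}(2) to the image of $R\otimes A$ in $\End_R(H_*(P))$, which is finite over $R$. It shows that $H_*(P)$ is a $B$-module. In particular $Z$ acts through its localization at the generic point of $Z/p$. Since $eP_0=M^{\ur}_{\mf p}[j_0]$, Lemma \ref{lem:morita} shows that $P_0$ is concentrated in degree $j_0$, with homology
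\[
A^{\ur}\otimes_{Z^{\ur}}M^{\ur}_{\mf p}=(B^{\ur})^{\oplus\mu}.
\]
The ring $B$ is flat over $A$. By Lemma \ref{lem:nak}, $P\simeq M[j_0]$ with $M$ free over $B$. Choose a basis of $M$ lifting the given basis of $M^{\ur}$.

\emph{The comparison.} The inclusion $\iota\colon M^{\ur}_{\mf p}=eM_0\to M_0$ is now the canonical map $M^{\ur}_{\mf p}\to B\otimes_RM^{\ur}_{\mf p}$. The class $h$ acts on $M_0=A^{\ur}\dotimes_AB^{\oplus\mu}$ by its base change $h_B$. Since $x$ and $x'$ match, $h_B$ equals the base change $x'_B$ of $x'$. By naturality of $\iota$, we have $x'_B\circ\iota=\iota\circ\xi'_{\mf p}$. Therefore
\[
\xi_{\mf p}=e\circ h_B\circ\iota=e\circ x'_B\circ\iota=e\circ\iota\circ\xi'_{\mf p}=\xi'_{\mf p}.\qedhere
\]
\end{proof}

\subsection{Checking compatibility at the chain level}
Let $\Sigma'=\Sigma\cap\cQ$. In this subsection $\rL,\mf n,\rB,A,Z,\HH,W,e,\epsilon$ and $z$ refer to the products over $\Sigma'$. Put $R=\rR_\infty^{\Sigma'}$ and $B=R\otimes_{\rL}\rB$.

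\begin{prop}\label{prop:structure}
We have $P^{\Sigma'}\simeq M[j_0]$, where $M$ is a free $B$-module of rank $\mu$ with a basis contained in $\epsilon M$.
\end{prop}

\begin{proof}
\emph{Step 1: flatness.} By (H4), Proposition \ref{prop:patch} and Lemma \ref{lem:CG}, we have $P^{\Sigma'}\simeq M[j_0]$ for a $B$-module $M$. The complex $M\dotimes_{\OO[T_{\Sigma'}]}k$ is represented by free $\rS_\infty/p$-modules in degrees $[0,\delta]$, and its homology groups are $R/p$-modules. Apply Lemma \ref{lem:CG} again. It shows that the higher $\Tor$ groups vanish, so that $M$ is flat over $\OO[T_{\Sigma'}]$ by the local criterion. It also shows that $\overline M=M/(p,z)M$ is Cohen--Macaulay of dimension $\dim R/p$.

\emph{Step 2: freeness.} By Lemma \ref{lem:regular}(2), each local factor of $B/(p,(z)^2)$ has the form $E/(z)^2$. Here $E$ is a regular local $k$-algebra, $z$ is a regular sequence in $E$, and $\dim E/(z)=\dim R/p$. By Step 1 and Lemma \ref{lem:lift}, $\overline M$ has finite projective dimension over $B/(p,z)$. The Auslander--Buchsbaum formula shows that it is free over each local factor. Both $M$ and $B$ are flat over $\OO[T_{\Sigma'}]$, so $M$ is free over each local factor of $B$.

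By Lemma \ref{lem:regular}(1), each local factor has a point above the generic point of $\rR_\infty^{\ur}/p$. At such a point the rank is $\mu$, by Lemma \ref{lem:morita} and the equality $eM_0=M^{\ur}$.

\emph{Step 3: the action of $W$.} Put $M'=M/(p,\mf n)M$. It is a quotient of $M_0$, on which $\HH$ acts through $(A^{\ur}/p)\rtimes W$. So $M'$ is a $W$-equivariant vector bundle of rank $\mu$ on
\[
\mathcal X=\Spec\bigl((\rR_\infty^{\ur}/p)\otimes_{Z^{\ur}}A^{\ur}\bigr).
\]
Its invariant sections are the images of the elements of $eM_0=M^{\ur}$. These elements are killed by $\mf n$.

Let $u\in\mathcal X$ be a point at which some root $\alpha$ takes the value $1$. The conormal module of $\tG$ in $\cY_0$ is the cokernel of the transpose of $\Ad\phi-q$ on $\mf u$, and this is nonzero at $u$. So $\mf n$ is nonzero in the local ring of $B_0=B\otimes_AA^{\ur}$ at $u$, and its annihilator there is a proper ideal. Since $M_0$ is free over $B_0$, every invariant section of $M'$ vanishes at $u$.

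As $p\nmid\#W$, the invariant sections of an equivariant bundle span, in each fiber, the invariants of the inertia group. The inertia group at a generic point of the divisor $\alpha=1$ is $\{1,s_\alpha\}$. So $s_\alpha$ acts by $-1$ on the fiber there. It fixes the divisor pointwise, so it acts by $-1$ on all fibers along the divisor. By Lemma \ref{lem:regular}(1), the inertia group of each closed point acts on the fiber by the sign character. Applying the same spanning statement to $M'\otimes\operatorname{sgn}$, we see that $\epsilon M'$ generates $M'$.

The module $\epsilon M'$ is a direct summand of a free $\rR^{\ur}_\infty/p$-module, so it is free. Its rank is $\mu$, by Galois descent at the generic point. Lift a basis of $\epsilon M'$ to $\epsilon M$. By Nakayama's lemma the lifts generate $M$, so they form a basis.
\end{proof}

We can now construct $\Sat_q$. Since $\HH\epsilon=A\epsilon$, the basis in Proposition \ref{prop:structure} gives an $R\otimes\HH$-linear surjection
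\[
(R\otimes A\epsilon)^{\oplus\mu}\longrightarrow M .
\]
Its kernel is generated by $\ker(\rL\otimes A\to\rB)$. As $R$ is faithfully flat over $\rL$, the action of $\HH$ on $\rL\otimes A\epsilon$ descends to $\rB$. The proof that it descends was global, but the resulting $\rL\otimes\HH$-module $\rB$ is defined in local terms. It is the tensor product of the corresponding modules $\rB_q$, and
\begin{equation}\label{eq:structure}
M\cong(\rB\otimes_{\rL}R)^{\oplus\mu}\qquad\text{as $R\otimes\HH$-modules.}
\end{equation}

The complex $e\rB_0$ lies in degree zero, because $\rB$ is flat over $\OO[T_{\Sigma'}]$. By \eqref{eq:structure}, the module $(e\rB_0\otimes_{\rL}R)^{\oplus\mu}=M^{\ur}$ is free of rank $\mu$ over $\rR^{\ur}_\infty$. So $e\rB_0$ is free of rank one over $\rL^{\ur}$. Taking $\Sigma=\{q\}$, fix once and for all a generator of $e(\rB_q)_0$ for each $q\in\cQ$. Using \eqref{eq:dgH}, the functor $-\dotimes_{\HH}\rB_q$ defines
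\[
\Sat_q\colon\ \sH_q=\REnd_{\HH}(e\HH_0)\longrightarrow\REnd_{\rL_q}(e(\rB_q)_0)=\sE_q .
\]
The calculation that ends the proof of Proposition \ref{prop:operators}, with $\rB_q$ in place of $M$, shows that $\Sat_q(x)$ matches $x$.

Give $M^{\ur}$ the basis supplied by \eqref{eq:structure} and the chosen generators. By Proposition \ref{prop:patch}(3) and \eqref{eq:structure},
\[
\bP(V_\Sigma)\simeq\bigl(\rL^{\ur}\dotimes_{\rL}R\bigr)^{\oplus\mu}[j_0]
\]
as modules over $\sH_{\Sigma'}\otimes\rS_\infty$. On the right, each $\sH_q$ acts on $\rL^{\ur}$ through $\Sat_q$. Apply $-\dotimes_{\rS_\infty}\OO$ and use Proposition \ref{prop:patch}(1) and (2). We conclude:
\begin{equation}\label{eq:chain}
\text{for this basis, $\Phi_\Sigma$ lifts to an equivalence of $\sH_{\Sigma\cap\cQ}$-modules.}
\end{equation}

Finally, let $q$ be a Taylor--Wiles prime. Then $\rB_q=\rL_q\otimes_ZA\epsilon$, by Lemma \ref{lem:torus}. By Lemma \ref{lem:morita}, the module $\widehat Z\otimes_ZA\epsilon$ gives a Morita equivalence between $\widehat Z\otimes_Z\HH$ and $\widehat Z=\rS_q$. It takes $\widehat Z\otimes_Ze\HH_0$ to a free $\rS_q^{\ur}$-module of rank one, in which we choose our generator. The algebra $\HH$ is finite over the noetherian ring $Z$, so $\Ext$ between finite $\HH$-modules commutes with completion. Hence $\Sat_q$ factors as
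\[
\sH_q\longrightarrow\widehat Z\otimes_Z\sH_q\xrightarrow{\ \sim\ }\REnd_{\rS_q}(\rS_q^{\ur})\longrightarrow\sE_q .
\]
This proves Theorem \ref{thm:A}(3).

\subsection{Final step: all primes at once}
By \eqref{eq:Phi}, the $\OO$-module $\Hom_{D(\OO)}(\cR_S^{\oplus\mu}[j_0],C)$ is finitely generated, hence compact. The isomorphisms form a closed subset, since being an isomorphism can be tested modulo $p$.

For a finite set $\Sigma$ of good primes, let $\mathsf F_\Sigma$ be the set of morphisms which intertwine all matching pairs at the primes of $\Sigma$, for all $\Lambda$, and which lift to morphisms of $\sH_{\Sigma\cap\cQ}$-modules. This is an $\OO$-submodule, so it is closed. It decreases as $\Sigma$ grows. It contains an isomorphism, by Proposition \ref{prop:operators} and \eqref{eq:chain}. By compactness, some isomorphism $\Phi$ lies in every $\mathsf F_\Sigma$. Together with Proposition \ref{prop:exist}, this proves Theorem \ref{thm:A}. \qed

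\section{The global derived Hecke algebra}\label{sec:ci}

We prove Theorem \ref{thm:B}. Put $\bar R=\rR_S/p$ and $\mathsf K=\cR_S\dotimes k$. By Theorem \ref{thm:A}, $\bar R$ is Artinian. We may also regard $\tT$ as acting faithfully on $H_*(\mathsf K)$, and the cohomology of $Y(K)$ as $\mu$ copies of the $k$-linear dual, shifted by $j_0$.

We use a standard fact. Let $\underline f$ be a regular sequence in a ring $E$. Then $\Ext^*_E(E/\underline f,E/\underline f)$ is an exterior algebra over $E/\underline f$. It acts on the homology of $E/\underline f\dotimes_EN=\Kos(\underline f;N)$ by contractions.

\subsection{Generation forces a complete intersection}
The algebra $\tT$ is finite-dimensional, so it is generated by the operators at a finite set $\Sigma$ of primes. Apply Proposition \ref{prop:patch} to this set, and put $E=(\rS_\infty/p)[[X_1,\dots,X_n]]$. The kernel of $E\to\rR^{\ur}_\infty/p$ is generated by a regular sequence $\underline f$ of length $n+\delta$. Thus
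\[
\mathsf K\simeq E/\underline f\dotimes_Ek[[X]]=\Kos(\underline f;k[[X]]).
\]
Each class in $\cE_q(k)$, for $q\in\Sigma$, acts on $\mathsf K$ through $\Ext^*_E(E/\underline f,E/\underline f)$. By Theorem \ref{thm:A}(1), $\tT$ therefore lies in the algebra generated by $\bar R$ and the contractions. In particular it is graded commutative.

Clearly (i) implies (ii). Assume (ii). Dually, no nonzero element of $H_\delta(\mathsf K)$ is killed by all contractions of degree $\delta$. In other words, reducing the coefficients of a cycle gives an injection
\[
H_\delta(\mathsf K)\hookrightarrow\wedge^\delta\bar R^{\,n+\delta}.
\]
By \cite[Theorem 1.6.16]{BH}, we have $H_\delta(\mathsf K)\cong\Ext^n_{k[[X]]}(\bar R,k[[X]])$. This is the canonical module of the Artinian ring $\bar R$, so it is nonzero and injective. Hence the injection splits, and some $\delta$-cycle has a unit coefficient, say at the basis vector indexed by $\{1,\dots,\delta\}$.

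For $i\le\delta$, contract this cycle by the dual basis vectors with indices in $\{1,\dots,\delta\}\smallsetminus\{i\}$. The resulting $1$-cycle expresses $f_i$ in terms of $f_{\delta+1},\dots,f_{\delta+n}$ in $k[[X]]$. So $\bar R$ is the quotient of $k[[X_1,\dots,X_n]]$ by $n$ elements. This is (iii).

\subsection{The converse}
Assume (iii). Apply Lemma \ref{lem:present} with $\Sigma=\emptyset$ and a sufficient set $Q$. It gives
\[
\mathsf K\simeq k\dotimes_{\OO[T_Q]}\cR_{S\cup Q}\simeq k\dotimes_{k[[y]]}k[[x]]=\Kos\bigl(\varphi(y_1),\dots,\varphi(y_s);\,k[[x_1,\dots,x_{s-\delta}]]\bigr).
\]
The spectral classes in $H^1(T_Q;k)=\Ext^1_{k[T_Q]}(k,k)\cong\Ext^1_{k[[y]]}(k,k)$ give all $s$ contractions. They belong to $\tT$, by Theorem \ref{thm:A}(2) and (3). The ring $\bar R$ also belongs to $\tT$, since it is generated by Hecke operators.

Since $\bar R$ is a complete intersection, a change of basis over $k[[x]]$ turns $\varphi(y)$ into a regular sequence followed by $\delta$ zeros. So $H_*(\mathsf K)=\bar R\otimes_k\wedge^*k^\delta$. The ring $\bar R$ and the contractions generate a subalgebra $\tT'\cong\bar R\otimes_k\wedge^*k^\delta$ of $\tT$. As $\bar R$ is Gorenstein, the dual of $H_*(\mathsf K)$ is free of rank one over $\tT'$, on a generator in degree zero. This proves (i). Finally, $\tT$ is graded commutative and acts faithfully, so a homogeneous element is determined by its value on that generator. Hence $\tT=\tT'$. \qed

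\appendix
\section{Some commutative algebra}

The first lemma is \cite[Lemma 6.2]{CG}, in homological notation.

\begin{lemma}\label{lem:CG}
Let $E$ be a regular local ring, and let $P$ be a complex of finite free $E$-modules in degrees $[j,j+\delta]$. Suppose that $H_*(P)$ is nonzero, of dimension at most $\dim E-\delta$. Then $P$ has homology only in degree $j$, and $H_j(P)$ is Cohen--Macaulay of dimension $\dim E-\delta$.
\end{lemma}

In our applications the action of $E$ on $H_*(P)$ extends to a local $E$-algebra of dimension $\dim E-\delta$. The image of that algebra in $\End_E H_*(P)$ is finite over $E$, so dimension and depth can be computed over either ring.

The next lemma is a standard consequence of the theory of Gulliksen and Eisenbud. Compare the study of liftings in \cite{ADS}.

\begin{lemma}\label{lem:lift}
Let $E$ be a regular local $k$-algebra and $z=(z_1,\dots,z_c)$ a regular sequence in it. Let $N$ be a finite $E/(z)^2$-module which is flat over $k[z]/(z)^2$. Then $\overline N=N/(z)N$ has finite projective dimension over $\overline E=E/(z)$.
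\end{lemma}

\begin{proof}
Take a resolution of $N$ by finite free $E/(z)^2$-modules. All its terms, and $N$, are flat over $k[z]/(z)^2$. So it reduces to a free resolution of $\overline N$ over $\overline E$. Lift the differentials to matrices $\partial$ over $E$. The Eisenbud operators \cite{Eis} are the reductions modulo $(z)$ of any matrices $u_i$ with $\partial^2=\sum z_iu_i$. Here $\partial^2\equiv0$ modulo $(z)^2$, so these operators are zero.

Let $\kappa$ be the residue field. Since $E$ is regular, Gulliksen's theorem \cite{Gul} says that $\Ext^*_{\overline E}(\overline N,\kappa)$ is finitely generated over the polynomial ring on the Eisenbud operators. So it is finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:nak}
Let $\Delta$ be a finite abelian $p$-group, and let $B$ be a noetherian flat $\OO[\Delta]$-algebra with $p$ in its Jacobson radical. Let $P$ be a bounded complex of $\OO[\Delta]$-modules whose homology groups are finite $B$-modules. Suppose that $P_0=\OO\dotimes_{\OO[\Delta]}P$ is concentrated in degree $j$, and that $\OO\otimes_{\OO[\Delta]}H_j(P)$ is free over $\OO\otimes_{\OO[\Delta]}B$. Then $P$ is concentrated in degree $j$, and any lift of a basis is a basis of $H_j(P)$ over $B$.
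\end{lemma}

\begin{proof}
The augmentation ideal lies in the radical of $B$. By Nakayama's lemma, $H_i(P)=0$ for $i<j$. Put $M=H_j(P)$. Then $H_j(P_0)=\OO\otimes_{\OO[\Delta]}M$, and $\Tor_1^{\OO[\Delta]}(\OO,M)$ is a quotient of $H_{j+1}(P_0)=0$. A lifted basis gives a surjection $B^{\oplus\mu}\to M$. Its kernel has no $\Delta$-coinvariants, so it is zero. Thus $M$ is flat over $\OO[\Delta]$. It follows that $\OO\dotimes_{\OO[\Delta]}\tau_{>j}P=0$, and so $\tau_{>j}P=0$ by Nakayama's lemma again.
\end{proof}

\end{document}
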